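\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Str}{Str}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lw}{\mathcal{L}_{\omega_1\omega}}
\newcommand{\bS}{\mathbf{\Sigma}^0}
\newcommand{\bP}{\mathbf{\Pi}^0}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[L\'opez-Escobar theorems for distances and functors]{L\'opez-Escobar theorems for distances and functors between metric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C66, 03C75, 03E15; Secondary 54E50}
\keywords{Metric structures, infinitary logic, Gromov--Hausdorff distance, Borel functor, interpretation}

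\begin{abstract}
Coskey and Lupini, and independently Ben Yaacov, Doucha, Nies and Tsankov, proved that isomorphism-invariant Borel functions of metric structures are defined by infinitary sentences. We strengthen this in two ways. First we replace isomorphism by a distance. A $[0,1]$-valued Borel function is $1$-Lipschitz for the Gromov--Hausdorff distance if and only if it is defined by a sentence built from $\pm\frac12d$ using additive constants, countable infima and suprema, and quantifiers. The corresponding statement holds for the Kadets, Lipschitz and Banach--Mazur distances, and for the distance of any shift-increasing weak modulus. A Borel class is axiomatized by such a sentence exactly when it is closed for the distance; invariance under distance zero is not enough. Second we replace functions by functors. Every Borel functor between classes of separable metric structures is induced by an infinitary interpretation of matching complexity.
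\end{abstract}

\maketitle

\section{Background and statement of the main results}\label{sec:background}

The theorem of L\'opez-Escobar \cite{LE} identifies two ways of describing a class of countable structures: the class is Borel and closed under isomorphism exactly when it consists of the models of one sentence of $\Lw$. Vaught \cite{Va} gave a proof by Baire category, which also matches the Borel rank of the class with the complexity of the sentence.

Coskey and Lupini \cite{CL}, answering a question from \cite{IM}, carried the theorem over to metric structures. Let $\Mod(\cL,\mathbb U)$ be the space of $\cL$-structures whose underlying metric space is the Urysohn sphere. Their main theorem states that each $\Iso(\mathbb U)$-invariant Borel function $\Mod(\cL,\mathbb U)\to[0,1]$ has the form $M\mapsto\phi^M$ for a sentence $\phi$ of $\Lw$. Independently, Ben Yaacov, Doucha, Nies and Tsankov \cite{BDNT} proved this for the space of all separable structures. A version for real-valued structures without a metric appears in \cite{ADI}.

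Metric structures, however, are often compared by a distance instead of by isomorphism. It is shown in \cite{BDNT} that the Gromov--Hausdorff distance between $M$ and $N$ is the supremum of $|\phi^M-\phi^N|$ over a class of ``$1$-Lipschitz'' sentences $\phi$, and Hanson \cite{Ha} extended the accompanying Scott analysis to further distances. These results say that the sentences in question tell two given structures apart. They do not say which functions the sentences define. Our first theorem answers this question, and contains the theorems of \cite{CL} and \cite{BDNT} as the case of a distance with values in $\{0,\infty\}$.

We first fix our conventions. Languages are countable. Structures are nonempty, complete, separable and of diameter at most $1$, and predicates take values in $[0,1]$. Finite powers carry the maximum metric. We use the logic $\Lw$ of \cite{BI}, as presented in \cite[Section~2]{BDNT}. Formulas are built from atomic ones by continuous connectives, the quantifiers $\inf_x$ and $\sup_x$, and countable infima and suprema. The last operations apply only to formulas with a common finite set of free variables, a common bound, and a common modulus of continuity in those variables. Formulas may take values in any bounded interval, which makes no difference after rescaling. Moduli are nondecreasing and subadditive, as can be arranged by enlarging them.

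If $\xi\in M^\omega$, then $\theta^M(\xi)$ is the value of $\theta$ when each variable $x_i$ is assigned $\xi(i)$. When $\xi$ is dense, the \emph{code} of $(M,\xi)$ is the point
\[
c(M,\xi)=\bigl(\theta^M(\xi)\bigr)_{\theta\text{ atomic}}
\]
of a countable power of $[0,1]$. The codes form a $G_\delta$ set, and hence a Polish space $\Str(\cL)$. A \emph{Borel family} is a family $(M_z,\xi_z)_{z\in Z}$ of structures with dense sequences, indexed by a standard Borel space, such that $z\mapsto c(M_z,\xi_z)$ is Borel. We regard $\Str(\cL)$ as a Borel family by fixing a pair with each code. For any underlying space $Y$, a dense sequence in $Y$ makes $\Mod(\cL,Y)$ a Borel family too. Since quantifiers may be restricted to $\xi_z$, the map $z\mapsto\phi^{M_z}(\xi_z)$ is Borel for every formula $\phi$.

Next we describe the distances. A \emph{test family} is a countable set $\Phi$ of formulas in the variables $x_0,x_1,\dots$ such that:
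\begin{enumerate}
\item[(T1)] for each $i$, the members of $\Phi$ have a common modulus of continuity in $x_i$;
\item[(T2)] if $\theta(x_0,\dots,x_{n-1})\in\Phi$ and $i_0<\dots<i_{n-1}$, then $\theta(x_{i_0},\dots,x_{i_{n-1}})\in\Phi$.
\end{enumerate}
This is a variant of the shift-increasing weak moduli of \cite{BDNT}. A sequence is \emph{tail-dense} if each of its tails is dense. We let $\rho_\Phi(M,N)\in[0,\infty]$ be the infimum of the $t\geq0$ for which there are tail-dense $\xi\in M^\omega$ and $\eta\in N^\omega$ with
\begin{equation}\label{eq:match}
\theta^N(\eta)\leq\theta^M(\xi)+t\qquad\text{for all }\theta\in\Phi.
\end{equation}
If $\Phi=-\Phi$ then $\rho_\Phi$ is symmetric, but we do not assume this. The example to keep in mind is $\Phi_{\mathrm{GH}}=\{\pm\frac12d(x_i,x_j):i,j\in\omega\}$, which gives the Gromov--Hausdorff distance.

The \emph{$n$-ary $\Phi$-formulas} are generated by the following rules.
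\begin{itemize}
\item Real constants, and members of $\Phi$ with free variables among $x_0,\dots,x_{n-1}$, are $n$-ary.
\item If $\phi$ is $n$-ary and $r\in\mathbb R$, then so are $\phi+r$, $\min(\phi,r)$ and $\max(\phi,r)$.
\item If $\phi_0,\phi_1,\dots$ are $n$-ary and uniformly bounded, then $\inf_m\phi_m$ and $\sup_m\phi_m$ are $n$-ary.
\item If $\phi$ is $(n+1)$-ary, then $\inf_{x_n}\phi$ and $\sup_{x_n}\phi$ are $n$-ary.
\end{itemize}
Each rule preserves the moduli in (T1), so these are formulas of $\Lw$. A \emph{$\Phi$-sentence} is a $0$-ary $\Phi$-formula.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a test family, $(M_z)_{z\in Z}$ a Borel family, and $A\colon Z\to[0,1]$ a Borel function. The following are equivalent:
\begin{enumerate}
\item $A(w)\leq A(z)+\rho_\Phi(M_z,M_w)$ for all $z,w\in Z$;
\item there is a $\Phi$-sentence $\phi$ such that $A(z)=\phi^{M_z}$ for all $z\in Z$.
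\end{enumerate}
\end{theorem}

The representation is exact, and nothing is lost in the Lipschitz constant. For classes in place of functions we obtain the following.

\begin{corollary}\label{cor:main}
With $\Phi$ and $(M_z)_{z\in Z}$ as above, let $C\subset Z$ be Borel. Then $C=\{z:\phi^{M_z}=0\}$ for some $[0,1]$-valued $\Phi$-sentence $\phi$ if and only if $C$ is $\rho_\Phi$-closed, that is, $\inf_{z\in C}\rho_\Phi(M_z,M_w)>0$ for every $w\in Z\smallsetminus C$.
\end{corollary}

One might expect a Borel class that is merely invariant under distance zero to be a Borel combination of $\Phi$-sentences. Proposition~\ref{prop:example} shows that this fails already for $\Phi_{\mathrm{GH}}$.

Our second theorem concerns constructions whose output is a structure instead of a number. For an isomorphism-invariant Borel set $X\subset\Str(\cL)$, let $\cG(X)$ be the groupoid with objects $X$ whose arrows $g\colon z\to w$ are the isomorphisms $M_z\to M_w$. We give it the coarsest topology in which $z$, $w$ and all the numbers $d(g\xi_z(i),\xi_w(j))$ depend continuously on $g$. Let $\cL'$ be a relational language with symbols of positive arity; as usual, a function $f$ can be replaced by the predicate $d(f(\bar x),y)$. An \emph{interpretation} builds from $M$ an $\cL'$-structure whose points are limits of finite tuples from $M$, and whose metric and predicates are computed by formulas. The precise definitions are in Section~\ref{sec:stronger}.

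\begin{theorem}\label{thm:functor}
A functor $\cG(X)\to\cG(\Str(\cL'))$ is Borel if and only if it is induced by an interpretation.
\end{theorem}

An invariant function is a functor into one-point structures, so this too extends the metric L\'opez-Escobar theorem. For countable discrete structures, Theorem~\ref{thm:functor} is due to Harrison-Trainor, Miller and Montalb\'an \cite{HMM} when $X$ is one isomorphism class, and to Chen \cite{Ch1} in general. Chen \cite[\S1.3]{Ch2} asks for a metric version of his strong conceptual completeness theorem. Theorem~\ref{thm:functor} supplies the statement about functors; we do not construct the syntactic category that he also asks for. Our proof adapts the idea in \cite{HMM} of naming points by initial segments of generic enumerations.

The proof of Theorem~\ref{thm:main} does not use Vaught transforms, on which \cite{CL} and \cite{BDNT} rely. It is modeled on Lusin's separation theorem and Dyck's monotone version of it \cite[Section~28]{Ke}, combined with a back-and-forth between two classes of structures. In discrete logic, related arguments are Makkai's proofs of preservation theorems \cite{Mak} and the game of V\"a\"an\"anen and Wang \cite{VW}. A topological counterpart of our separation lemma is Ben Yaacov's Urysohn lemma for topometric spaces \cite{BY}. Iovino \cite{Io} represents Lipschitz functions by infinitary sentences in a propositional setting when the distance is separable. Our distances are in general not separable, and the distance to a single structure need not be Borel \cite{CDK}, so an infimum of distance functions will not serve.

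Section~\ref{sec:consequences} contains the applications and the counterexample. In Section~\ref{sec:stronger} we state sharper forms of both theorems and deduce the results above from them. The sharper forms are proved in Section~\ref{sec:proof}. Neither of the last two sections depends on Section~\ref{sec:consequences}.

\section{Consequences of the main results}\label{sec:consequences}

We begin by identifying $\rho_\Phi$ in the cases of interest. Any countable set of formulas $\Delta=\{\theta_0,\theta_1,\dots\}$ gives a test family
\[
\langle\Delta\rangle=\{\theta_k(x_{i_1},\dots,x_{i_n}):k\in\omega,\ i_1,\dots,i_n\geq k\}.
\]
Condition (T1) holds because $x_i$ occurs only in instances of $\theta_0,\dots,\theta_i$. This device comes from the universal modulus of \cite{BDNT}. Say that a map $h\colon M\to N$ has \emph{distortion at most $t$} if $\theta^N(h\bar a)\leq\theta^M(\bar a)+t$ for all $\theta\in\Delta$ and all tuples $\bar a$.

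\begin{lemma}\label{lem:maps}
Suppose that $\Delta$ contains $m\,d(x,y)$ for all $m\geq1$, or contains $\log\max(d(x,y),1/m)$ for all $m\geq1$. Then $\rho_{\langle\Delta\rangle}(M,N)$ is the infimum of the $t\geq0$ for which some $h\colon M\to N$ with dense range has distortion at most $t$. If $\Delta=-\Delta$, every such $h$ is a bijection.
\end{lemma}

\begin{proof}
A map $h$ of distortion at most $t$ is $e^t$-Lipschitz. If its range is dense, then for any tail-dense $\xi$ the sequence $\eta=h\circ\xi$ is tail-dense and \eqref{eq:match} holds. If $\Delta=-\Delta$ then $h$ is bi-Lipschitz, so its range is also closed.

Conversely, let tail-dense $\xi,\eta$ satisfy \eqref{eq:match}. Suppose that $i_n,i'_n\to\infty$ and $d(\xi(i_n),\xi(i'_n))\to0$. Either hypothesis gives $\limsup_nd(\eta(i_n),\eta(i'_n))\leq e^t/m$ for every $m$, so $d(\eta(i_n),\eta(i'_n))\to0$. We may therefore define $h(a)=\lim_n\eta(i_n)$, where $i_n\to\infty$ is any sequence with $\xi(i_n)\to a$. By continuity of formulas, $h$ has distortion at most $t$. Given $b\in N$, choose $i_n\to\infty$ with $\eta(i_n)\to b$. Then choose $i'_n\geq n$ such that $\xi(i'_n)$ is within $1/n$ of $\xi(i_n)$ and $\eta(i'_n)$ is within $1/n$ of $h(\xi(i_n))$. We get $d(\eta(i_n),\eta(i'_n))\to0$, and hence $h(\xi(i_n))\to b$.
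\end{proof}

Take for $\Delta$ the integer multiples of the atomic formulas. Then $\rho_{\langle\Delta\rangle}(M,N)$ is $0$ if $M\cong N$ and $\infty$ otherwise, so condition (1) of Theorem~\ref{thm:main} says that $A$ is invariant. With $Z=\Mod(\cL,\mathbb U)$ we recover the main theorem of \cite{CL}, and with $Z=\Str(\cL)$ the version in \cite{BDNT}.

Taking only the positive multiples gives a metric form of Lyndon's theorem, whose discrete infinitary version is in \cite{LE}. Call a $\langle\Delta\rangle$-sentence for this $\Delta$ \emph{positive}. Call $h$ a \emph{homomorphism} if $\theta^N(h\bar a)\leq\theta^M(\bar a)$ for all atomic $\theta$ and all $\bar a$.

\begin{corollary}
A Borel function $A\colon Z\to[0,1]$ on a Borel family is defined by a positive sentence if and only if $A(w)\leq A(z)$ whenever there is a homomorphism $M_z\to M_w$ with dense range.
\end{corollary}

We turn to the classical distances. Banach spaces are real and nonzero.

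\begin{corollary}\label{cor:distances}
In each of the following cases, a $[0,1]$-valued Borel function on a Borel family is $1$-Lipschitz for the given distance if and only if it is defined by a $\Phi$-sentence.
\begin{enumerate}
\item The Gromov--Hausdorff distance, with $\Phi=\Phi_{\mathrm{GH}}$.
\item The Kadets distance. A Banach space is represented by its unit ball, with metric $\frac12\|x-y\|$ and predicates $\|\sum_j\lambda_jx_j\|$ for rational $\lambda_j$ with $\sum_j|\lambda_j|\leq1$. Here $\Phi$ consists of the atomic formulas and their negatives.
\item The Lipschitz distance $\inf_h\log\max(\operatorname{Lip}h,\operatorname{Lip}h^{-1},1)$, with $\Phi=\langle\Delta\rangle$ and $\Delta=\{\pm\log\max(d(x,y),1/m):m\geq1\}$.
\item The Banach--Mazur distance, normalized as $\frac12\log\inf_T\|T\|\|T^{-1}\|$. A Banach space is represented as a $\mathbb Q$-vector space with metric $\min(1,\|x-y\|)$. Here $\Phi=\langle\Delta\rangle$ with $\Delta=\{\pm\log\max(\theta,1/m):\theta\text{ atomic},\ m\geq1\}$.
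\end{enumerate}
Likewise, if $\Omega$ is a shift-increasing weak modulus in the sense of \cite{BDNT}, such a function is $1$-Lipschitz for the back-and-forth distance $r^\Omega_\infty$ if and only if it is defined by an $\Omega$-sentence.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} we need only identify each distance with $\rho_\Phi$. In (1) and (2) the distance is the infimum, over all correspondences between $M$ and $N$, of the supremum of $|\theta^M(\bar a)-\theta^N(\bar b)|$ over $\theta\in\Phi$ and corresponding tuples $\bar a,\bar b$; see \cite[Section~1]{Ha}. A correspondence contains a sequence of pairs $(\xi(i),\eta(i))$ with $\xi,\eta$ tail-dense. Conversely, the $\eps$-neighborhood of such a sequence of pairs is a correspondence. Since the members of $\Phi$ are uniformly Lipschitz, the two infima agree.

Case (3) is Lemma~\ref{lem:maps}. In (4), a bijection $h$ has distortion at most $t$ exactly when it changes the value of each atomic formula by a factor in $[e^{-t},e^t]$. This means that $h$ is linear and $\|h\|,\|h^{-1}\|\leq e^t$. Now use Lemma~\ref{lem:maps} and rescale $h$.

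For the last statement, choose for each $n$ a countable uniformly dense set of $n$-ary basic $\Omega$-formulas. Let $\Phi$ be the closure of their union under change of sign and (T2). By \cite[Proposition~3.4]{BDNT}, $r^\Omega_\infty(M,N)<t$ if and only if there are tail-dense $\xi,\eta$ with $\sup_\theta|\theta^M(\xi)-\theta^N(\eta)|<t$, where $\theta$ ranges over the basic $\Omega$-formulas. Thus $r^\Omega_\infty=\rho_\Phi$. Every $\Phi$-sentence is an $\Omega$-sentence, and $\Omega$-sentences are $1$-Lipschitz for $r_\infty^\Omega$ by \cite[Theorem~1.1]{BDNT}.
\end{proof}

The next two corollaries use Theorem~\ref{thm:sandwich}, the two-family form of Theorem~\ref{thm:main}. The first is a quantitative counterpart of the interpolation theorem in \cite{CL}.

\begin{corollary}
Let $\Phi$ be a test family in $\cL$. Let $\psi$ and $\chi$ be $[0,1]$-valued sentences in languages $\cL_1,\cL_2\supset\cL$ respectively. Suppose that $\chi^N\leq\psi^M+\rho_\Phi(M|_\cL,N|_\cL)$ for every $\cL_1$-structure $M$ and $\cL_2$-structure $N$. Then there is a $\Phi$-sentence $\phi$ with $\phi^M\leq\psi^M$ and $\chi^N\leq\phi^N$ for all such $M$ and $N$.
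\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:sandwich} to the families of reducts indexed by $\Str(\cL_1)$ and $\Str(\cL_2)$.
\end{proof}

\begin{corollary}
Suppose that $\Phi=-\Phi$. A Borel function $A\colon Z\to[0,1]$ is uniformly continuous for $\rho_\Phi$ if and only if it is a uniform limit of functions $z\mapsto m\phi^{M_z}$, where $m\geq1$ and $\phi$ is a $\Phi$-sentence.
\end{corollary}

\begin{proof}
Such limits are uniformly continuous by Theorem~\ref{thm:main}. Conversely, given $\eps>0$, there is $m$ such that $A(w)\leq A(z)+\eps+m\rho_\Phi(M_z,M_w)$ for all $z,w$. Theorem~\ref{thm:sandwich}, applied to $A/m$ and $\max(A-\eps,0)/m$, gives $\phi$ with $A(z)-\eps\leq m\phi^{M_z}\leq A(z)$.
\end{proof}

We now show that invariance under distance zero cannot replace these continuity hypotheses.

\begin{proposition}\label{prop:example}
There is a Borel class $C$ of metric spaces, invariant under Gromov--Hausdorff distance zero, with the following property. For every sequence $(\phi_n)$ of $\Phi_{\mathrm{GH}}$-sentences there are $M\in C$ and $N\notin C$ such that $\phi_n^M=\phi_n^N$ for all $n$.
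\end{proposition}

\begin{proof}
Let $K=[\frac12,\frac58]\cup\{\frac34\}$. For $u\in K^{\mathbb Z}$ let $Y_u$ be $\mathbb Z$ with $d(i,i+1)=u_i$ and all other nonzero distances equal to $1$. Call an edge of the path $\mathbb Z$ \emph{marked} if its length is $\frac34$. Call $u$ \emph{rigid} if no nontrivial automorphism of the path preserves the set of marked edges. Each of these countably many automorphisms does so only for a nowhere dense set of $u$, so the rigid $u$ form a comeager set.

Let $C$ consist of the spaces that are isometric to some $Y_u$ with $u$ rigid and in which the distance $\frac12$ is attained. This is a Borel condition on codes. Indeed, it says that the nonzero distances in the distinguished sequence lie in $K\cup\{1\}$, so that the sequence lists the whole space; that the pairs at a distance in $K$ form a two-way infinite path; that none of its countably many nontrivial automorphisms preserves the marking; and that some edge has length $\frac12$.

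Suppose that $u$ is rigid and $Y$ is at distance zero from $Y_u$. The nonzero distances of $Y$ then lie in $K\cup\{1\}$. Hence a correspondence between $Y_u$ and $Y$ that changes distances by less than $\frac1{16}$ is a bijection. Two such bijections differ by a permutation of $Y_u$ that changes distances by less than $\frac18$. This permutation preserves the path and its marking, so it is the identity. The bijection is therefore unique, and it is an isometry. This proves that $C$ is invariant.

Given $(\phi_n)$, each function $u\mapsto\phi_n^{Y_u}$ is Borel and shift-invariant. By the topological zero-one law \cite[Theorem~8.46]{Ke} it has a constant value $r_n$ on a comeager set. Let $G$ be the comeager set of rigid $u$ such that $u_i\neq\frac12$ for all $i$ and $\phi_n^{Y_u}=r_n$ for all $n$. Write $u[t]$ for $u$ with $u_0$ replaced by $t$. By the Kuratowski--Ulam theorem there are $u$ and $t_m\in(\frac12,\frac58]$ with $t_m\to\frac12$ and $u[t_m]\in G$. Then $u[\frac12]$ is rigid, since it has the same marked edges as $u[t_0]$. So $M=Y_{u[1/2]}$ lies in $C$, while $N=Y_{u[t_0]}$ does not. The spaces $Y_{u[t_m]}$ converge to $M$ and $\phi_n$ is Lipschitz, so $\phi_n^M=r_n=\phi_n^N$.
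\end{proof}

Finally we apply Theorem~\ref{thm:functor} to automorphism groups. The discrete case is in \cite{HMM}. Finitary reconstruction results for metric structures, under categoricity assumptions, are in \cite{BK,BT}.

\begin{corollary}
Let $M$ be an $\cL$-structure, $N$ an $\cL'$-structure, and $h\colon\Aut(M)\to\Aut(N)$ a continuous homomorphism. There are an interpretation $I$ on the isomorphism class of $M$ and an isomorphism $\zeta\colon I(M)\to N$ such that $h(g)=\zeta I(g)\zeta^{-1}$ for all $g\in\Aut(M)$.
\end{corollary}

\begin{proof}
The group $\Aut(M)$ acts continuously on the Polish space of dense sequences in $M$. Its orbits are the fibers of $\xi\mapsto c(M,\xi)$, so they are closed. By \cite[Theorem~12.16]{Ke} there is a Borel transversal. Hence the set $X$ of codes of $M$ is Borel, and there are isomorphisms $\iota_z\colon M_z\to M$ for $z\in X$ such that $z\mapsto\iota_z\circ\xi_z$ is Borel. Identify $N$ with $M_{z'}$ for a code $z'$. Put $F(z)=z'$, and $F(g)=h(\iota_wg\iota_z^{-1})$ for $g\colon z\to w$. This is a Borel functor. Apply Theorem~\ref{thm:functor} and restrict to one object.
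\end{proof}

\section{Further notions and strengthenings of the main results}\label{sec:stronger}

We first strengthen Theorem~\ref{thm:main} by allowing two families and free variables. For $\bar a\in M^k$ and $\bar b\in N^k$, define $\rho_\Phi(M,\bar a;N,\bar b)$ as before, with the added requirement that $\xi_{|k}=\bar a$ and $\eta_{|k}=\bar b$.

\begin{theorem}\label{thm:sandwich}
Let $\Phi$ be a test family and $k\in\omega$. Let $(M_z,\xi_z)_{z\in Z}$ and $(N_w,\eta_w)_{w\in W}$ be Borel families, and write $\bar a_z$ and $\bar b_w$ for the first $k$ terms of $\xi_z$ and $\eta_w$. For Borel functions $A\colon Z\to[0,1]$ and $B\colon W\to[0,1]$, the following are equivalent:
\begin{enumerate}
\item $B(w)\leq A(z)+\rho_\Phi(M_z,\bar a_z;N_w,\bar b_w)$ for all $z\in Z$ and $w\in W$;
\item there is a $k$-ary $\Phi$-formula $\phi$ with values in $[0,1]$ such that $\phi^{M_z}(\bar a_z)\leq A(z)$ for all $z\in Z$ and $B(w)\leq\phi^{N_w}(\bar b_w)$ for all $w\in W$.
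\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is the case where $k=0$, the families coincide, and $A=B$. Corollary~\ref{cor:main} needs one more step.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The zero set of a $[0,1]$-valued $\Phi$-sentence is $\rho_\Phi$-closed by Theorem~\ref{thm:main}.

For the converse, note that the relation $\rho_\Phi(M_z,M_w)<r$ is analytic. Indeed, a sequence in $M_z$ can be specified by an element of $\omega^{\omega\times\omega}$ that presents each term as the limit of a Cauchy sequence of terms of $\xi_z$. The Cauchy condition, tail-density and \eqref{eq:match} are Borel conditions on these data.

Thus if $C$ is $\rho_\Phi$-closed, the sets
\[
P_n=\{w\in Z\smallsetminus C:\rho_\Phi(M_z,M_w)<1/n\text{ for some }z\in C\},\qquad n\geq1,
\]
are analytic and have empty intersection. Novikov's separation theorem \cite[Theorem~28.5]{Ke} gives Borel sets $D_n\supset P_n$ with empty intersection. For $w\notin C$ put $B(w)=1/n$, where $n$ is least with $w\notin D_n$. Apply Theorem~\ref{thm:sandwich} to $A=0$ on $C$ and to $B$ on $Z\smallsetminus C$.
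\end{proof}

To strengthen Theorem~\ref{thm:functor} we need the usual hierarchy of formulas, taken up to logical equivalence. The class $\Sigma_0=\Pi_0$ consists of the finitary quantifier-free formulas. For $1\leq\alpha<\omega_1$, a formula is $\Sigma_\alpha$ if it has the form $\inf_m\inf_{\bar y_m}\psi_m$ with each $\psi_m$ in $\Pi_{<\alpha}=\bigcup_{\beta<\alpha}\Pi_\beta$. A formula is $\Pi_\alpha$ if its negative is $\Sigma_\alpha$. By induction, these classes are closed under multiplication by positive constants and addition of $\Sigma_0$ formulas.

A real function $A$ on a metrizable space is $\bS_\alpha$ if all the sets $\{A<r\}$ are $\bS_\alpha$, and it is $\bP_\alpha$ if $-A$ is $\bS_\alpha$. A map is \emph{$\bS_\alpha$-measurable} if preimages of open sets are $\bS_\alpha$. Another induction shows that if $\phi$ is $\Sigma_\alpha$, then $z\mapsto\phi^{M_z}(\xi_z)$ is $\bS_\alpha$ on $\Str(\cL)$.

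Now let $S$ be a countable set with an arity $k(s)\in\omega$ for each $s\in S$. The \emph{names} over $M$ are the elements of $M^S=\bigsqcup_{s\in S}M^{k(s)}$. An $n$-ary \emph{$\Sigma_\alpha$-predicate} on names is given by one $\Sigma_\alpha$ formula for each $(s_1,\dots,s_n)\in S^n$, and similarly for $\Pi_\alpha$. For $R\in\cL'\cup\{d\}$ let $\varpi_R$ be its modulus for the maximum metric, with $\varpi_d(t)=2t$.

A \emph{$\Sigma_\alpha$-interpretation} $I$ on $X$ consists of such a set $S$, a unary $[0,1]$-valued $\Sigma_\alpha$-predicate $\delta$, and for each $R\in\cL'\cup\{d\}$ a $\Sigma_\alpha$-predicate $R^+$ and a $\Pi_\alpha$-predicate $R^-$ of the same arity as $R$. We require that for each $M$ with a code in $X$ there be an $\cL'$-structure $N$ and a map $\pi\colon M^S\to N$ such that:
\begin{enumerate}
\item[(I1)] $\{\pi(a):\delta(a)<\eps\}$ is dense in $N$ for every $\eps>0$;
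\item[(I2)] $|R^\pm(a_1,\dots,a_n)-R^N(\pi a_1,\dots,\pi a_n)|\leq\varpi_R(\max_l\delta(a_l))$ for all $R$ and all names $a_1,\dots,a_n$.
\end{enumerate}
An \emph{interpretation} is a $\Sigma_\alpha$-interpretation for some $\alpha$. The predicate $\delta$ measures the imprecision of a name and takes the place of the domain formula of a classical interpretation. Having both $R^+$ and $R^-$ corresponds to asking that a relation and its complement be $\Sigma_\alpha$-definable on the domain.

The formulas alone determine $N$. Consider the sequences of names $(a_m)$ with $\delta(a_m)\to0$ and $\lim_{m,n}d^+(a_m,a_n)=0$. Interpret each $R$ on them as the limit of $R^+$, and identify sequences at distance zero. Call the result $I(M)$. By (I1) and (I2), the map $(a_m)\mapsto\lim_m\pi(a_m)$ is an isomorphism $I(M)\to N$, and through it we regard $\pi$ as a map into $I(M)$. An isomorphism $g\colon M\to M'$ acts on names, and so gives an isomorphism $I(g)\colon I(M)\to I(M')$.

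To obtain a code for $I(M_z)$ one must choose a dense sequence in it. Call $a$ an \emph{$\eps$-name} for $p\in I(M)$ if $\delta(a)<\eps$ and $\limsup_md^+(a,a_m)<\eps$ for every $(a_m)$ representing $p$. By (I2),
\begin{equation}\label{eq:names}
\begin{gathered}
a\text{ is an $\eps$-name for }p\ \Longrightarrow\ d(\pi a,p)<3\eps,\\
\delta(a)<\eps\text{ and }d(\pi a,p)<\eps\ \Longrightarrow\ a\text{ is a $3\eps$-name for }p.
\end{gathered}
\end{equation}
A \emph{rational name} is a pair $r=(s,\bar\imath)$ with $\bar\imath\in\omega^{k(s)}$. It denotes the name $r_z=(s,\xi_z\circ\bar\imath)$ over $M_z$. A \emph{$\bS_\alpha$-section} is a choice of points $p(z)\in I(M_z)$ with the following property: for each $\eps>0$ there is a cover of $X$ by $\bS_\alpha$ sets $U_r$, indexed by the rational names, such that $r_z$ is an $\eps$-name for $p(z)$ whenever $z\in U_r$.

A functor $F\colon\cG(X)\to\cG(\Str(\cL'))$ is \emph{induced} by the $\Sigma_\alpha$-interpretation $I$ if there are isomorphisms $\zeta_z\colon I(M_z)\to M_{F(z)}$ such that:
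\begin{itemize}
\item $F(g)\zeta_z=\zeta_wI(g)$ for every arrow $g\colon z\to w$;
\item $z\mapsto\zeta_z^{-1}(\xi_{F(z)}(j))$ is a $\bS_\alpha$-section for every $j$.
\end{itemize}

\begin{theorem}\label{thm:levels}
Let $1\leq\alpha<\omega_1$. A functor $\cG(X)\to\cG(\Str(\cL'))$ is $\bS_\alpha$-measurable if and only if it is induced by a $\Sigma_\alpha$-interpretation. If $\alpha\geq2$, every $\Sigma_\alpha$-interpretation on $X$ induces a functor.
\end{theorem}

Theorem~\ref{thm:functor} follows, because a Borel map between separable metrizable spaces is $\bS_\alpha$-measurable for some $\alpha$. The proof will use the following observation.

\begin{lemma}\label{lem:continuity}
For an atomic formula $\theta$ and indices $i_1,\dots,i_n$, the number
\[
\theta^{M_w}\bigl(g_1\xi_{z_1}(i_1),\dots,g_n\xi_{z_n}(i_n)\bigr)
\]
is a continuous function of the arrows $g_l\colon z_l\to w$, whose common target $w$ may vary.
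\end{lemma}

\begin{proof}
Given the arrows and $\eps>0$, choose $j_l$ with $d(g_l\xi_{z_l}(i_l),\xi_w(j_l))<\eps$. These conditions are open. Where they hold, our function is within $\varpi_\theta(\eps)$ of $\theta^{M_w}(\xi_w(j_1),\dots,\xi_w(j_n))$, which is a coordinate of $w$.
\end{proof}

\section{The proofs}\label{sec:proof}

We prove Theorem~\ref{thm:sandwich} in Sections~\ref{ss:sound} and~\ref{ss:separation}, and Theorem~\ref{thm:levels} in Sections~\ref{ss:generic}--\ref{ss:converse}.

\subsection{Formulas are Lipschitz}\label{ss:sound}

The implication (2)$\Rightarrow$(1) of Theorem~\ref{thm:sandwich} follows from the next lemma, applied to the indices $0,\dots,k-1$.

\begin{lemma}
Suppose that $t\geq0$ and that the tail-dense sequences $\xi,\eta$ satisfy \eqref{eq:match}. Then $\phi^N(\eta\circ\bar\imath)\leq\phi^M(\xi\circ\bar\imath)+t$ for every $n$-ary $\Phi$-formula $\phi$ and every strictly increasing $\bar\imath\in\omega^n$.
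\end{lemma}

\begin{proof}
We use induction on $\phi$. Constants are trivial, and members of $\Phi$ are covered by (T2). The inequality survives adding a constant, truncating, and taking infima or suprema. For a quantifier, continuity and tail-density allow us to let $x_n$ range only over the points $\xi(m)$, respectively $\eta(m)$, with $m$ above all entries of $\bar\imath$. The inductive hypothesis applies to each such $\bar\imath m$.
\end{proof}

\subsection{Separation}\label{ss:separation}

We keep the notation of Theorem~\ref{thm:sandwich}.

\begin{lemma}\label{lem:separation}
Let $s>0$, and suppose that $\rho_\Phi(M_z,\bar a_z;N_w,\bar b_w)>s$ for all $z\in Z$ and $w\in W$. Then there is a $k$-ary $\Phi$-formula $\phi$ with values in $[0,s]$ such that $\phi^{M_z}(\bar a_z)=0$ for all $z$ and $\phi^{N_w}(\bar b_w)=s$ for all $w$.
\end{lemma}

\begin{proof}
If $Z$ or $W$ is empty, a constant will do. Otherwise, consider the countably many Borel functions
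\[
z\mapsto\theta^{M_z}(\xi_z\circ\bar\imath),\qquad w\mapsto\theta^{N_w}(\eta_w\circ\bar\imath),
\]
where $\theta(x_0,\dots,x_{n-1})\in\Phi$ and $\bar\imath\in\omega^n$. There are Polish topologies on $Z$ and $W$ that make them all continuous, and every nonempty Polish space is a continuous image of $\omega^\omega$ \cite[Theorems~13.11 and~7.9]{Ke}. After reindexing we may thus assume that $Z=W=\omega^\omega$ and that these functions are continuous.

A \emph{position} is a quadruple $(\sigma,\bar\imath;\tau,\bar\jmath)$ with $\sigma,\tau\in\omega^{<\omega}$ and $\bar\imath,\bar\jmath\in\omega^n$ for some $n$. It is \emph{separated} if some $n$-ary $\Phi$-formula $\phi$ with values in $[0,s]$ satisfies
\[
\phi^{M_z}(\xi_z\circ\bar\imath)=0\text{ for all }z\supset\sigma,\qquad
\phi^{N_w}(\eta_w\circ\bar\jmath)=s\text{ for all }w\supset\tau.
\]
We claim that if $(\sigma,\bar\imath;\tau,\bar\jmath)$ is not separated, then:
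\begin{enumerate}
\item[(a)] for some $p,q\in\omega$, the position $(\sigma p,\bar\imath;\tau q,\bar\jmath)$ is not separated;
\item[(b)] for every $m$ there is $l$ such that $(\sigma,\bar\imath m;\tau,\bar\jmath l)$ is not separated;
\item[(c)] for every $m$ there is $l$ such that $(\sigma,\bar\imath l;\tau,\bar\jmath m)$ is not separated.
\end{enumerate}
If (a) fails, with witnesses $\phi_{pq}$, then $\inf_p\sup_q\phi_{pq}$ separates the original position.

Suppose that (b) fails for $m$, with witnesses $\phi_l$, and put $\psi=\sup_l\phi_l$. For $z\supset\sigma$, the function $\psi^{M_z}(\xi_z\circ\bar\imath,\cdot)$ vanishes at $\xi_z(m)$. For $w\supset\tau$, the function $\psi^{N_w}(\eta_w\circ\bar\jmath,\cdot)$ equals $s$ at every $\eta_w(l)$. It is continuous by (T1), so it equals $s$ everywhere. Hence $\inf_{x_n}\psi$ separates the original position. In the same way, if (c) fails then $\sup_{x_n}\inf_l\phi_l$ separates it. This proves the claim.

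The lemma asserts that the position with $\sigma=\tau=\emptyset$ and $\bar\imath=\bar\jmath=(0,\dots,k-1)$ is separated. Suppose not. Apply (a), (b) and (c) in rotation, using each $m$ infinitely often in both (b) and (c). This yields an increasing sequence of positions that are not separated. Its union is a quadruple $(z,i;w,j)$ of elements of $\omega^\omega$, in which $i$ and $j$ take every value infinitely often. So $\xi=\xi_z\circ i$ and $\eta=\eta_w\circ j$ are tail-dense, and they begin with $\bar a_z$ and $\bar b_w$.

By hypothesis \eqref{eq:match} fails for $t=s$. Hence there are $\theta\in\Phi$ and $r\in\mathbb R$ with
\[
\theta^{M_z}(\xi_z\circ i)<r\qquad\text{and}\qquad\theta^{N_w}(\eta_w\circ j)>r+s.
\]
With $i$ and $j$ fixed, these inequalities persist on neighborhoods of $z$ and $w$. Therefore $\min(s,\max(0,\theta-r))$ separates all sufficiently late positions in our sequence, a contradiction.
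\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
It remains to prove (1)$\Rightarrow$(2). For rationals $0\leq q<r\leq1$, apply Lemma~\ref{lem:separation} with $s=r-q$ to the subfamilies indexed by $\{A\leq q\}$ and $\{B>r\}$, and add $q$. This gives a $\Phi$-formula $\phi_{qr}$ with values in $[q,r]$, equal to $q$ on the first subfamily and to $r$ on the second. Put
\[
\psi_q=\sup_{r>q}\phi_{qr},\qquad\phi=\inf_{q<1}\psi_q.
\]
If $A(z)\leq q<1$, then $\psi_q^{M_z}(\bar a_z)=q$. Since also $\phi\leq1$, we get $\phi^{M_z}(\bar a_z)\leq A(z)$. For any $w$ and $q$, the number $\psi_q^{N_w}(\bar b_w)$ is at least $q$, and at least every rational $r$ with $q<r<B(w)$. So it is at least $B(w)$, and the same follows for $\phi$.
\end{proof}

\subsection{Generic values}\label{ss:generic}

From now on ``generic'' refers to Baire category in $M^\omega$ and its finite powers. A generic sequence is dense.

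\begin{lemma}\label{lem:generic}
Let $Y\subset\Str(\cL)$ be any subspace and let $A\colon Y\to[0,1]$ be $\bS_\alpha$. There are $[0,1]$-valued $\Pi_{<\alpha}$ formulas $\psi_m$ such that, for every $M$ and generic $\xi\in M^\omega$,
\[
c(M,\xi)\in Y\ \Longrightarrow\ A(c(M,\xi))=\inf_m\psi_m^M(\xi).
\]
\end{lemma}

The $\psi_m$ need not have the same free variables or a common modulus.

\begin{proof}
We use induction on $\alpha$. If $\alpha=1$, then $A$ is upper semicontinuous. It is therefore a countable infimum of continuous $[0,1]$-valued functions of finitely many coordinates, and these are $\Pi_0$ formulas.

Let $\alpha>1$. For each rational $q\in(0,1]$, write $\{A<q\}$ as a countable union of sets in $\bigcup_{\beta<\alpha}\bP_\beta$. To each of these sets associate the function equal to $q$ on it and to $1$ elsewhere. Then $A$ is the infimum of these functions and the constant $1$. So we may assume that $A$ is $\bP_\beta$ with $1\leq\beta<\alpha$.

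The inductive hypothesis for $1-A$ gives $[0,1]$-valued $\Sigma_{<\beta}$ formulas $\chi_m$ such that $A(c(M,\xi))$, where defined, generically equals $f(\xi)=\sup_m\chi_m^M(\xi)$. For $l\geq1$ put
\[
\psi_l(x_0,\dots,x_{l-1})=\sup_m\sup_{\bar y}\bigl[\chi_m(\bar y)-l\,d(\bar x,\bar y_{|l})\bigr],
\]
where $\bar y$ is a sufficiently long tuple depending on $m$. The terms of the outer supremum are $l$-Lipschitz in $\bar x$, so $\psi_l$ is a $\Pi_\beta$ formula. Moreover
\[
f(\xi)\leq\psi_l^M(\xi)\leq\sup\{f(\eta):d(\xi_{|l},\eta_{|l})<1/l\}.
\]
Thus $\inf_l\psi_l^M=f$ at every point of continuity of $f$. As $f$ is lower semicontinuous, these points form a comeager set \cite[Theorem~24.14]{Ke}.
\end{proof}

If $Y$ and $A$ are invariant, the lemma shows that $A$ is defined by the $\Sigma_\alpha$ sentence $\inf_m\inf_{\bar x}\psi_m$. This is the metric form of Vaught's refinement \cite{Va}, and the lemma repackages his method; compare the Vaught transforms in \cite{CL,BDNT,Mal}.

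\subsection{From a functor to an interpretation}

Let $F$ be a $\bS_\alpha$-measurable functor, and write $N_z=M_{F(z)}$. Given a dense $\xi\in M_z^\omega$ with code $z'$, let $\iota_\xi\colon z'\to z$ be the arrow that sends $\xi_{z'}$ to $\xi$. Define
\[
e_i(\xi)=F(\iota_\xi)\bigl(\xi_{F(z')}(i)\bigr)\in N_z.
\]
The sequence $(e_i(\xi))_i$ is dense in $N_z$. Functoriality gives
\begin{equation}\label{eq:natural}
e_i(\xi_z)=\xi_{F(z)}(i),\qquad e_i(g\circ\xi)=F(g)e_i(\xi)\quad\text{for }g\colon z\to w.
\end{equation}

Fix an $n$-ary $R\in\cL'\cup\{d\}$ and indices $i_1,\dots,i_n$. By \eqref{eq:natural}, the value $R(e_{i_1}(\xi^1),\dots,e_{i_n}(\xi^n))$ depends only on the code $w$ of the sequence obtained by interleaving the dense sequences $\xi^1,\dots,\xi^n$. It is a $\bS_\alpha$-measurable function of $w$. To see this, take the $\xi^l$ to be the corresponding subsequences of $\xi_w$. The arrows $\iota_{\xi^l}$ then depend continuously on $w$, and we apply $F$ followed by Lemma~\ref{lem:continuity}.

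Apply Lemma~\ref{lem:generic} to this function and to one minus it. We obtain $[0,1]$-valued formulas $\psi_m\in\Pi_{<\alpha}$ and $\chi_m\in\Sigma_{<\alpha}$ such that, for every $z\in X$ and generic $(\xi^1,\dots,\xi^n)\in(M_z^\omega)^n$,
\begin{equation}\label{eq:generic}
R\bigl(e_{i_1}(\xi^1),\dots,e_{i_n}(\xi^n)\bigr)=\inf_m\psi_m(\xi^1,\dots,\xi^n)=\sup_m\chi_m(\xi^1,\dots,\xi^n).
\end{equation}

Let $S=\{(i,k):i\geq0,\ k\geq1\}$, where $(i,k)$ has arity $k$. For a name $a=(i,k,\bar a)$ over $M_z$, put
\[
[a](\xi)=k\,d(\bar a,\xi_{|k}),\qquad B_a=\{\xi\in M_z^\omega:[a](\xi)<1\}.
\]
The \emph{essential range} of $e_i$ on a nonempty open set $B$ is the set of $p\in N_z$ such that $B\cap e_i^{-1}(V)$ is nonmeager for every neighborhood $V$ of $p$. Since $N_z$ is second countable, it contains $e_i(\xi)$ for generic $\xi\in B$. Let $E_a$ be the essential range of $e_i$ on $B_a$, and choose $\pi(a)\in E_a$ arbitrarily.

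To define $\delta$, let $\psi_m(\xi,\eta)$ be the formulas that \eqref{eq:generic} provides for $d(e_i(\xi),e_i(\eta))$. Suppose that $\psi_m$ involves only the first $l_m$ terms of $\xi$, and has modulus $\varpi_m$ in them. For $a=(i,k,\bar a)$, let $\delta(a)$ be the minimum of $1$ and the finitely many numbers
\[
2\Bigl(\inf_{\bar y}\psi_m(\bar a,\bar y)+\varpi_m(1/k)\Bigr),\qquad m\leq k,\ l_m\leq k.
\]
This is a $\Sigma_\alpha$-predicate.

\begin{lemma}\label{lem:delta}
The diameter of $E_a$ is at most $\delta(a)$, and \textup{(I1)} holds.
\end{lemma}

\begin{proof}
For the first claim we may assume that $\delta(a)<1$. Let $\delta(a)<2t$. There are $m$ and a nonempty open $V\subset M_z^\omega$ such that $\psi_m<t$ on $B_a\times V$. By \eqref{eq:generic} and the Kuratowski--Ulam theorem, there is a dense sequence $\eta\in V$ such that $d(e_i(\xi),e_i(\eta))<t$ for generic $\xi\in B_a$. So $E_a$ lies in a closed ball of radius $t$.

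For the second claim, a generic $\xi$ has the following two properties for every $i$:
\begin{enumerate}
\item[(i)] $e_i(\xi)$ lies in the essential range of $e_i$ on every open neighborhood of $\xi$;
\item[(ii)] $d(e_i(\xi),e_i(\eta))=\inf_m\psi_m(\xi,\eta)$ for generic $\eta$.
\end{enumerate}
For (i) it suffices to consider a countable base, and (ii) is again Kuratowski--Ulam. Fix such a $\xi$ and put $a_k=(i,k,\xi_{|k})$. Given $\eps>0$, (i) gives a nonmeager set of $\eta$ with $d(e_i(\xi),e_i(\eta))<\eps$. By (ii), $\psi_m(\xi,\eta)<\eps$ for some $m$ and $\eta$, whence $\limsup_k\delta(a_k)\leq2\eps$. So $\delta(a_k)\to0$. Also $e_i(\xi)\in E_{a_k}$ by (i), so $\pi(a_k)\to e_i(\xi)$. The points $e_i(\xi)$ are dense, and (I1) follows.
\end{proof}

For names $a_l=(i_l,k_l,\bar a_l)$ and the formulas in \eqref{eq:generic}, define
\begin{align*}
R^+(a_1,\dots,a_n)&=\inf_m\inf_{\xi^1,\dots,\xi^n}\Bigl(\psi_m(\xi^1,\dots,\xi^n)+\sum_l[a_l](\xi^l)\Bigr),\\
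R^-(a_1,\dots,a_n)&=\sup_m\sup_{\xi^1,\dots,\xi^n}\Bigl(\chi_m(\xi^1,\dots,\xi^n)-\sum_l[a_l](\xi^l)\Bigr).
\end{align*}
For each $m$ only finitely many terms of the sequences are quantified, and the result is $k_l$-Lipschitz in $\bar a_l$. So $R^+$ is a $\Sigma_\alpha$-predicate and $R^-$ is a $\Pi_\alpha$-predicate.

\begin{lemma}\label{lem:I2}
Condition \textup{(I2)} holds.
\end{lemma}

\begin{proof}
We treat $R^+$, since $R^-$ is symmetric. Put $v=R(\pi a_1,\dots,\pi a_n)$, $\eps=\varpi_R(\max_l\delta(a_l))$ and $f=\inf_m\psi_m$. The function $f+\sum_l[a_l]$ is upper semicontinuous, so its infimum may be computed on any dense set. We use the comeager set $D$ of tuples that satisfy \eqref{eq:generic} and have $e_{i_l}(\xi^l)\in E_{a_l}$ whenever $\xi^l\in B_{a_l}$.

On $D\cap\prod_lB_{a_l}$ we have $|f-v|\leq\eps$ by Lemma~\ref{lem:delta}, and $\sum_l[a_l]$ takes arbitrarily small values there. Outside $\prod_lB_{a_l}$ we have $f+\sum_l[a_l]\geq1\geq v$. The infimum is therefore within $\eps$ of $v$.
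\end{proof}

We now have a $\Sigma_\alpha$-interpretation $I$, together with isomorphisms $\zeta_z\colon I(M_z)\to N_z$ given by $(a_m)\mapsto\lim_m\pi(a_m)$.

\begin{lemma}
The maps $\zeta_z$ witness that $F$ is induced by $I$.
\end{lemma}

\begin{proof}
For $g\colon z\to w$, equation \eqref{eq:natural} gives $F(g)E_a=E_{ga}$. Hence $d(F(g)\pi(a),\pi(ga))\leq\delta(a)$, and passing to limits yields $F(g)\zeta_z=\zeta_wI(g)$.

Fix $j$ and put $p(z)=\xi_{F(z)}(j)=e_j(\xi_z)$. Expand $\cL$ by a sequence of constants, interpreted in $M_z$ by $\xi_z$. The code of the interleaving of $\xi$ and $\xi_z$ is a continuous function of the code of $\xi$ in the expanded structure. So $d(e_i(\xi),p(z))$ is a $\bS_\alpha$-measurable function of the latter code. Apply Lemma~\ref{lem:generic} in the expanded language, and repeat the definition of $R^+$ and the proof of Lemma~\ref{lem:I2} for the $1$-Lipschitz function $d(\cdot,p(z))$. This gives a unary $\Sigma_\alpha$-predicate $P$ of the expanded language with
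\[
|P(a)-d(\pi a,p(z))|\leq\delta(a)
\]
for all names $a$ over $M_z$.

The code of $\xi_z$ in the expanded structure depends continuously on $z$. Hence the sets
\[
U_r=\{z\in X:\delta(r_z)<\eps\text{ and }P(r_z)<\eps\}
\]
are $\bS_\alpha$. By (I1), for each $z$ some name satisfies both inequalities, and by continuity some rational name does. So the $U_r$ cover $X$. For $z\in U_r$ we have $d(\pi r_z,p(z))<2\eps$, so $r_z$ is a $6\eps$-name for $\zeta_z^{-1}p(z)$ by \eqref{eq:names}.
\end{proof}

\subsection{From an interpretation to a functor}\label{ss:converse}

The next two lemmas complete the proof of Theorem~\ref{thm:levels}.

\begin{lemma}
A functor $F$ induced by a $\Sigma_\alpha$-interpretation is $\bS_\alpha$-measurable.
\end{lemma}

\begin{proof}
Put $p_j(z)=\zeta_z^{-1}(\xi_{F(z)}(j))$. For $g\colon z\to w$, each coordinate $f(g)$ of $F(g)$ is the value in $I(M_w)$ of some $R\in\cL'\cup\{d\}$ at a fixed list of points of the forms $I(g)p_i(z)$ and $p_j(w)$. It suffices to show that each such $f$ is $\bS_\alpha$-measurable.

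Given $\eps>0$, cover $\cG(X)$ by countably many $\bS_\alpha$ sets $U$, on each of which these points have $\eps$-names $gr_z$ and $r'_w$ for fixed rational names $r,r'$. Let $f_U^\pm(g)$ be the value of $R^\pm$ at these names. By Lemma~\ref{lem:continuity}, the sequence that lists their entries and then $\xi_w$ has a code depending continuously on $g$. So $f_U^+$ is $\bS_\alpha$ and $f_U^-$ is $\bP_\alpha$. By (I2) and \eqref{eq:names}, on $U$ we have $|f-f_U^\pm|\leq\eps'$, where $\eps'=\varpi_R(\eps)+\varpi_R(3\eps)$. Taking unions over rational $\eps>0$ and over $U$,
\[
\{f<t\}=\bigcup_{\eps,U}U\cap\{f_U^+<t-\eps'\},\qquad
\{f>t\}=\bigcup_{\eps,U}U\cap\{f_U^->t+\eps'\}.
\]
Both sets are $\bS_\alpha$.
\end{proof}

\begin{lemma}
If $\alpha\geq2$, every $\Sigma_\alpha$-interpretation $I$ on $X$ induces a functor.
\end{lemma}

\begin{proof}
It suffices to find $\bS_\alpha$-sections $p_j$ such that $(p_j(z))_j$ is dense in $I(M_z)$ for every $z$. We can then let $F(z)$ be the code of this sequence and obtain $F(g)$ by transporting $I(g)$.

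First, (I1) holds with rational names. Indeed, if $\delta(a)<\eps$ then $d^+(a,a)<2\eps$. By continuity some rational $r$ has $\delta(r_z)<\eps$ and $d^+(r_z,a)<2\eps$, and then $d(\pi r_z,\pi a)<4\eps$.

Fix a rational name $r$, a number $m\in\omega$, and a $\mathbf\Delta^0_\alpha$ set $D\subset\{z:\delta(r_z)<2^{-m}\}$. For $n\geq m$ we choose rational names $r^n(z)$, each a function of $z$ with $\bS_\alpha$ fibers. Writing $a_n(z)$ for the name over $M_z$ denoted by $r^n(z)$, we require that $r^m=r$ on $D$, and that
\[
\delta(a_n(z))<2^{-n},\qquad d^+(a_n(z),a_{n+1}(z))<3\cdot2^{-n}.
\]
At each stage every $z$ has an admissible choice, by the previous paragraph and (I2). The set of $z$ for which a given rational name is admissible is $\bS_\alpha$. Since $\alpha\geq2$, a countable cover by $\bS_\alpha$ sets can be shrunk to a partition into $\bS_\alpha$ sets \cite[Theorem~22.16]{Ke}, so the choices can be made.

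By (I2), $d(\pi a_n(z),\pi a_{n+1}(z))<5\cdot2^{-n}$. Hence $\pi a_n(z)$ converges to a point $p(z)$ with $d(\pi a_n(z),p(z))<10\cdot2^{-n}$. By \eqref{eq:names}, $p$ is a $\bS_\alpha$-section. On $D$ it lies within $10\cdot2^{-m}$ of $\pi r_z$. Each set $\{z:\delta(r_z)<2^{-m}\}$ is a countable union of $\mathbf\Delta^0_\alpha$ sets $D$. As $r$, $m$ and $D$ vary we obtain countably many sections, and their values are dense in every $I(M_z)$.
\end{proof}

\end{document}
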